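\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\dirpath}[1]{\overrightarrow{P_{#1}}}

\begin{document}

\title{A short proof for monochromatic paths in random tournaments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Buci\'c, Letzter and Sudakov showed that, with high probability, one cannot
$2$-colour the edges of a random $n$-vertex tournament without creating a
monochromatic directed path of length $\Omega(n/\sqrt{\log n})$. We give a short,
self-contained proof of this theorem. The same argument gives the correct order of
magnitude for any fixed number of colours.
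\end{abstract}

\section{Introduction}\label{sec:intro}

A basic problem in Ramsey theory is to decide how long a monochromatic path must
appear when the edges of a given graph are coloured. Here the host graph is a
\emph{tournament}, that is, a complete graph in which each edge has been given a
direction, and the paths are directed. Let $\dirpath{m}$ be the directed path with
$m$ vertices. The notation $T\to\dirpath{m}$ means that each red-blue colouring of
the edges of $T$ has a monochromatic $\dirpath{m}$, and $m(T)$ is the largest $m$
for which this holds.

Chv\'atal \cite{Ch} and Gy\'arf\'as and Lehel \cite{GL} proved that
$m(T)\ge\sqrt n$ for all tournaments $T$ with $n$ vertices, which is sharp for
transitive tournaments. At the other extreme, Ben-Eliezer, Krivelevich and Sudakov
\cite{BKS} observed that $m(T)=O(n/\sqrt{\log n})$ always holds. They went on to
study the \emph{random tournament} $T_n$, in which the directions of the edges are
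chosen by independent fair coin tosses, and showed that $m(T_n)=\Omega(n/\log n)$
\emph{with high probability}, meaning with probability $1-o(1)$. The gap was closed
by Buci\'c, Letzter and Sudakov \cite{BLS}, whose theorem we state with the constant
that our proof gives.

\begin{thm}\label{thm:main}
With high probability, $m(T_n)\ge \dfrac{n}{14\sqrt{\log n}}$.
\end{thm}

The proof in \cite{BLS} splits into cases according to whether disjoint
monochromatic cycles of logarithmic length cover half of the vertices, and assembles
the path from short pieces. It uses depth-first search, two auxiliary colourings, a
theorem of Raynaud \cite{Ra} and the Gallai--Hasse--Roy--Vitaver theorem. The later
extension to oriented trees by Buci\'c, Heberle, Letzter and Sudakov \cite{BHLS}
takes the result for paths as an input, and we know of no other proof.

The aim of this paper is to give a much simpler one, which has no case analysis and
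quotes nothing beyond Chernoff's bound. If there is no long monochromatic path, we
place the vertices in a small grid, using as coordinates their depths in a red
spanning forest and in a blue one. We then find two sets of vertices that form the
arms of a letter L, and observe that almost no edges go from one arm to the other.
This does not happen in a random tournament.

The ingredients are classical. Assigning a pair of path lengths to each vertex goes
back to Seidenberg's proof \cite{Se} of the Erd\H{o}s--Szekeres theorem. The forests
are the maximal out-forests of El-Sahili and Kouider \cite{EK} (see also
\cite{AHT}). Finding an L by discarding the extreme points of each row and column is
a standard trick for forbidden patterns in $0$--$1$ matrices (see \cite{FH} for this
topic). What is new is the way they are combined. In particular, we direct the red
forest \emph{away from} its roots and the blue forest \emph{towards} its roots, so
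that each arm of the L controls one colour.

The argument is not limited to two colours. It is shown in \cite{BLS} that a random
tournament on $C_q m^{q-1}\sqrt{\log m}$ vertices typically has a monochromatic
$\dirpath{m}$ in every $q$-colouring, and a construction is sketched there which
avoids such a path in any tournament on $c_q m^{q-1}(\log m)^{1/q}$ vertices. The
authors asked for this gap to be closed. We show that the construction has the right
order.

\begin{thm}\label{thm:colours}
Fix $q\ge2$ and let $n=\lceil 10q\,m^{q-1}(\log m)^{1/q}\rceil$. With high
probability as $m\to\infty$, every $q$-colouring of $T_n$ has a monochromatic
$\dirpath{m}$.
\end{thm}

The \emph{oriented size Ramsey number} $r_e(\dirpath{m},q)$ is the least number of
edges in an oriented graph all of whose $q$-colourings contain a monochromatic
$\dirpath{m}$. Counting the edges of $T_n$ gives the following.

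\begin{cor}\label{cor:size}
For fixed $q\ge 2$ we have
$r_e(\dirpath{m},q)=O\big(m^{2q-2}(\log m)^{2/q}\big)$.
\end{cor}

This matches the lower bound of Letzter and Sudakov \cite{LS}, who give a full proof
for $q=2$ and a sketch for $q\ge3$.

\subsection{Organisation of the paper}

Section~\ref{sec:prelims} contains two standard lemmas, with proofs. In
Section~\ref{sec:main} we prove a deterministic statement about pseudorandom
tournaments, and deduce both Theorem~\ref{thm:main} and its asymmetric form from
\cite{BLS}. Theorem~\ref{thm:colours} is proved in Section~\ref{sec:colours}, and
Section~\ref{sec:conclusion} lists some questions.

Colourings are always colourings of edges, $\log$ stands for $\log_2$, and
$[r]=\{1,\dots,r\}$. An edge directed from $u$ to $v$ is written $uv$, and $e(A,B)$
counts the edges directed from $A$ to $B$.

\section{Preliminaries}\label{sec:prelims}

We use the notion of pseudorandomness from \cite{BLS}, except that we need it only
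for sets of one size.

\begin{defn}
A tournament is \emph{$(\eps,k)$-pseudorandom} if $e(A,B)\ge\eps k^2$ whenever $A$
and $B$ are disjoint sets of exactly $k$ vertices each.
\end{defn}

\begin{lem}\label{lem:random}
Let $k=\lceil 12\log n\rceil$. With high probability, $T_n$ is
$(1/4,k)$-pseudorandom.
\end{lem}

\begin{proof}
For fixed $A$ and $B$ we have $e(A,B)\sim\mathrm{Bin}(k^2,1/2)$, so by Chernoff's
bound \cite[Appendix~A]{AS} the probability that $e(A,B)<k^2/4$ is at most
$e^{-k^2/8}$. There are at most $n^{2k}$ pairs $(A,B)$, and
$n^{2k}e^{-k^2/8}=(n^2e^{-k/8})^k\le n^{-k/10}=o(1)$.
\end{proof}

Part (i) of the next lemma is the Gallai--Hasse--Roy--Vitaver theorem. The proof,
which is that of El-Sahili and Kouider \cite{EK}, gives part (ii) at no extra cost.

\begin{lem}\label{lem:levels}
Let $G$ be an oriented graph in which every directed path has at most $r$ vertices.
Then there is a function $f\colon V(G)\to[r]$ such that
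\begin{enumerate}[(i)]
\item adjacent vertices have different values of $f$, and
\item for every vertex $u$ and every $i<f(u)$, at most one out-neighbour $v$ of $u$
has $f(v)=i$.
\end{enumerate}
\end{lem}

\begin{proof}
An \emph{out-forest} is a disjoint union of rooted trees with all edges directed
away from the roots. The \emph{depth} of a vertex $u$ is the number of vertices on
the path $P_u$ leading to $u$ from the root of its tree. Among the spanning
out-forests of $G$ (the edgeless one is an example) choose one with the largest sum
of depths, and let $f(u)\in[r]$ be the depth of $u$ in it.

Let $uv$ be an edge of $G$ with $f(v)\le f(u)$. Then $v$ lies on $P_u$. Otherwise we
could delete the forest edge entering $v$, if there is one, and add $uv$. This would
give a spanning out-forest in which $v$ and its descendants are deeper than before
and all other depths are unchanged. Both (i) and (ii) follow, as $P_u$ has exactly
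one vertex of each depth $1,\dots,f(u)$, the last being $u$ itself.
\end{proof}

\section{Main result}\label{sec:main}

\begin{thm}\label{thm:general}
Let $a,b,k,t$ be positive integers with $ab\le k$ and $a+b<\eps k$, and let $T$ be an
$(\eps,k)$-pseudorandom tournament with more than $4kt$ vertices. Then every
red-blue colouring of $T$ has a red directed path with more than $at$ vertices or a
blue directed path with more than $bt$ vertices.
\end{thm}

\begin{proof}
Suppose not. Apply Lemma~\ref{lem:levels} to the red graph to get
$x\colon V(T)\to[at]$, and to the blue graph \emph{with its edges reversed} to get
$y\colon V(T)\to[bt]$. Place each vertex $v$ in column $x(v)$ and row $y(v)$ of the
grid $[at]\times[bt]$, where columns are numbered from left to right and rows from
bottom to top. Any two vertices are joined by a red or a blue edge, so by (i) they
occupy different points. By (ii),
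\begin{itemize}
\item[(R)] a vertex sends at most one red edge to each column to its left;
\item[(B)] a vertex receives at most one blue edge from each row below it.
\end{itemize}

Cut the grid into $t$ vertical strips of $a$ consecutive columns, and into $t$
horizontal strips of $b$ consecutive rows. A vertical and a horizontal strip meet in
a \emph{cell}, which holds at most $ab\le k$ vertices. Mark the $2k$ rightmost
vertices of each horizontal strip and the $2k$ highest vertices of each vertical
strip. (Break ties arbitrarily, and if a strip has fewer than $2k$ vertices, mark
them all.) At most $4kt$ vertices are marked, so some vertex $w$ is not.

The horizontal strip of $w$ has $2k$ vertices at least as far right as $w$, and at
most $k$ of them share a cell with $w$. Hence this strip contains a set $A$ of $k$
vertices lying to the right of the cell of $w$. In the same way, the vertical strip
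of $w$ contains a set $B$ of $k$ vertices lying above the cell of $w$. Clearly $A$
and $B$ are disjoint.

The set $B$ lies within $a$ columns, all to the left of $A$, so by (R) each vertex of
$A$ sends at most $a$ red edges to $B$. The set $A$ lies within $b$ rows, all below
$B$, so by (B) each vertex of $B$ receives at most $b$ blue edges from $A$. Therefore
$e(A,B)\le(a+b)k<\eps k^2$, contradicting pseudorandomness.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\eps=1/4$, $k=\lceil12\log n\rceil$, $a=b=\lfloor\sqrt k\rfloor$ and
$t=\lfloor (n-1)/(4k)\rfloor$. By Lemma~\ref{lem:random}, with high probability
Theorem~\ref{thm:general} applies to $T_n$, and gives
\[
m(T_n)>at=(1-o(1))\frac{n}{\sqrt{192\log n}}\ge\frac{n}{14\sqrt{\log n}}. \qedhere
\]
\end{proof}

In \cite{BLS}, Theorem~\ref{thm:main} is derived from an asymmetric statement about
pseudorandom tournaments. That statement follows from another choice of the
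parameters.

\begin{cor}\label{cor:asym}
For all $\eps,\sigma>0$ there is $c>0$ with the following property. If $T$ is an
$(\eps,\lceil\sigma\log n\rceil)$-pseudorandom tournament on $n$ vertices, and
$r,s\le cn$ are positive integers with $rs\le cn^2/\log n$, then every red-blue
colouring of $T$ has a red $\dirpath{r}$ or a blue $\dirpath{s}$.
\end{cor}

\begin{proof}
Let $c\le\min\{\eps/20,\,1/(100\sigma+20)\}$. Since $n\ge 1/c$, by decreasing $c$ we
may assume that $n$ is large in terms of $\eps$ and $\sigma$. Put
$k=\lceil\sigma\log n\rceil\le2\sigma\log n$ and
$t=\lfloor(n-1)/(4k)\rfloor\ge n/(5k)$, and let $a=\lceil r/t\rceil\le 5kr/n+1$ and
$b=\lceil s/t\rceil\le5ks/n+1$. Then $a+b\le10ck+2<\eps k$ and
\[
ab\le\frac{25k^2rs}{n^2}+10ck+1\le(50\sigma+10)ck+1\le k .
\]
As $at\ge r$ and $bt\ge s$, Theorem~\ref{thm:general} gives the required path.
\end{proof}

\section{More colours}\label{sec:colours}

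With $q$ colours the grid has $q$ dimensions. The only other change is that one arm
of the L runs diagonally.

\begin{thm}\label{thm:colours-general}
Let $q\ge2$, let $a,k,t$ be positive integers with $a^q\le k$ and $qa<\eps k$, and
let $T$ be an $(\eps,k)$-pseudorandom tournament with more than $2qkt^{q-1}$
vertices. Then every $q$-colouring of $T$ has a monochromatic directed path with more
than $at$ vertices.
\end{thm}

\begin{proof}
Suppose not. Obtain $x_1,\dots,x_q\colon V(T)\to[at]$ by applying
Lemma~\ref{lem:levels} to the graphs of colours $1,\dots,q-1$ and to the reverse of
the graph of colour $q$. The \emph{cell} of a vertex $v$ is
\[
z(v)=\big(\lceil x_1(v)/a\rceil,\dots,\lceil x_q(v)/a\rceil\big)\in[t]^q .
\]
By (i) the map $(x_1,\dots,x_q)$ is injective, so a cell holds at most $a^q\le k$
vertices.

Let $d=(1,\dots,1,0)$ and $d'=(0,\dots,0,1)$. The set $[t]^q$ is partitioned into
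$t^{q-1}$ lines in direction $d'$. It is also partitioned into at most
$(q-1)t^{q-1}$ lines in direction $d$, because the first point of such a line has a
$1$ among its first $q-1$ coordinates. For each line of either kind, consider the
vertices whose cells lie on it, and mark the $2k$ that are furthest along it (or all
of them, if there are fewer). At most $2qkt^{q-1}$ vertices are marked, so some
vertex $w$ is not. As before, there are a set $A$ of $k$ vertices with cells in
$\{z(w)+jd:j\ge1\}$ and a set $B$ of $k$ vertices with cells in
$\{z(w)+jd':j\ge1\}$, and these sets are disjoint.

For $i<q$, the function $x_i$ takes at most $a$ values on $B$, all smaller than its
values on $A$. By (ii), each vertex of $A$ sends at most $a$ edges of colour $i$ to
$B$. The function $x_q$ takes at most $a$ values on $A$, all smaller than its values
on $B$, so each vertex of $B$ receives at most $a$ edges of colour $q$ from $A$. Thus
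$e(A,B)\le qak<\eps k^2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:colours}]
Take $\eps=1/4$, $k=\lceil12\log n\rceil$, $a=\lfloor k^{1/q}\rfloor$ and
$t=\lceil m/a\rceil$. For large $m$ we have $qa<k/4$ and $k\le12q\log m$. Since
$(12q)^{1/q}\le\sqrt{24}<5$, it follows that
\[
2qkt^{q-1}=(2q+o(1))\,k^{1/q}m^{q-1}<n .
\]
Now apply Lemma~\ref{lem:random} and Theorem~\ref{thm:colours-general}, noting that
$at\ge m$.
\end{proof}

\section{Concluding remarks and open problems}\label{sec:conclusion}

We have not tried to optimise the constant in Theorem~\ref{thm:main}. It would be
interesting to know whether $m(T_n)\sqrt{\log n}/n$ converges in probability, and if
so, to what limit.

To find a monochromatic path on $\Omega(n/\sqrt k)$ vertices in an $n$-vertex
tournament, our proof needs only that $e(A,B)>2k^{3/2}$ for all disjoint sets $A,B$
of size $k$. Is it enough to assume that $e(A,B)\ge1$? This is the tournament case of
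a question from \cite{BKS}.

Finally, our argument concerns directed paths only. The results on arbitrarily
oriented paths \cite{BLS} and on oriented trees \cite{BHLS} build on this case, and
one may ask whether the theorem for trees has a similarly short proof.

\end{document}
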